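\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NL}{\textsf{NL}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{A Short Proof that Reachability in Two-Dimensional Unary\\
Vector Addition Systems with States is NL-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Englert, Lazi\'c and Totzke proved at LICS 2016 that shortest reachability
witnesses in two-dimensional vector addition systems with states have
pseudo-polynomial length, so that reachability is \NL-complete for unary input.
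Their argument starts from the flattening theorem of Blondin et al.\ and
continues with a long analysis of cones.
We give a short, self-contained proof that needs neither.
If the lexicographically least shortest witness went far from the origin,
it would contain a long, almost closed loop made of twenty repeated cycles
and little else, and Dirichlet's approximation theorem would let us shrink
that loop.
\end{abstract}

\section{Introduction}

`A smart surgery' is how Czerwi\'nski et al.~\cite{CLLP19} describe the proof,
by Englert, Lazi\'c and Totzke~\cite{ELT16}, that two-dimensional vector
addition systems with states ($2$-VASS) have reachability witnesses of
pseudo-polynomial length. The theorem has become a basic tool: the recent
progress in dimension~$3$, from an elementary upper bound~\cite{CJLO25} to
\PSPACE-completeness~\cite{CFF26,WT26}, is built on the two-dimensional theory.
Its proof, however, has remained difficult:
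\begin{itemize}
\item
The first stage is the flattening theorem of Blondin et al.~\cite{BFGHM15},
a quantitative form of a result of Leroux and Sutre~\cite{LS04}.
It reduces $2$-VASS to linear path schemes of pseudo-polynomial size.
\item
The second stage~\cite{ELT16} reduces further to simple linear path schemes,
and treats those by six lemmas on cones and paths followed by six theorems
on shortenings. The journal version~\cite{BEF21} keeps the two stages.
\item
The alternative route of~\cite{CLLP19}, through thin and thick runs,
yields only an exponential bound.
\end{itemize}

Our contribution is one direct argument that replaces both stages.
We consider the lexicographically least among the shortest witnesses,
and make three observations:
\begin{itemize}
\item
For as long as this witness keeps away from \emph{one} axis, it consists of
at most ten repeated cycles and polynomially many other steps.
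Otherwise we could trade cycles for one another in two opposite ways,
and one of them would give a smaller witness.
\item
If the witness goes far, then by planarity it contains a long, almost closed
loop that keeps away first from one axis and then from the other.
\item
A long, almost closed loop with a constant number of cycles can be scaled down
towards its starting point. Since the quadrant is convex, it does not matter
where the loop touches the axes.
\end{itemize}
No result about VASS is assumed. From outside we take only Cramer's rule,
Dirichlet's approximation theorem, and the fact that two curves with
interleaved ends must cross. The price is the degree of the polynomial, which
is explicit but very large. The main theorem of~\cite{ELT16} leaves the degree
unspecified, so we obtain it in full, but we do not recover the explicit
intermediate bound given there for simple linear path schemes.

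Several ingredients have precedents. Treating the strips along the axes
separately from the interior goes back to~\cite{LS04,BFGHM15}, and pairing a
rising cycle with a falling one is classical hill cutting~\cite{VP75}.
Mathew et al.~\cite{MPSS23} show that lexicographically minimal witnesses have
a canonical form in a one-counter model. Chistikov et al.~\cite{CCM24} limit
the heavily used cycles of a given two-dimensional simple linear path scheme
by trading iterations, guided by a lexicographic order on exponents.
From~\cite{ELT16} we take the idea of following the witness from an extremal
point to its neighbouring visits to the two axes, and the observation that only
the first and last copies of a repeated cycle need checking.
Replacing a large vector by a small, nearly proportional one through
simultaneous approximation is familiar from Frank and Tardos~\cite{FT87}.
To our knowledge, the ten-cycle bound and the argument by crossing and
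shrinking are new.

Sections~\ref{sec:ready} and~\ref{sec:steady} prepare the ground.
Section~\ref{sec:go} proves the bound for systems with unit steps,
and Section~\ref{sec:home} transfers it to all $2$-VASS.

\section{Ready}
\label{sec:ready}

We begin with the terminology and the three classical facts.

\paragraph{Words and Vectors.}
We write $|w|$ for the length of a word $w$, and $w^\omega$ for the infinite
word $www\cdots$. A \emph{factor} is a contiguous subword at a given position.
The norm $\norm{\vec v}$ is the infinity norm. The coordinates of the plane are
called $x$ (horizontal) and $y$ (vertical).

\paragraph{Systems, Paths and Witnesses.}
A \emph{$2$-VASS} consists of finitely many states and finitely many
\emph{transitions} $(p,\vec a,q)$, where $p$ and $q$ are states and
$\vec a\in\Z^2$ is the \emph{effect}. A \emph{path} is a word of transitions,
each starting in the state where the previous one ends. Its effect
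$\Delta\sigma=(\Delta_x\sigma,\Delta_y\sigma)$ is the sum of their effects.
A \emph{cycle} is a nonempty path, not necessarily simple, that ends in the
state where it starts.

Started at a point $\vec s$, a path \emph{visits} the points $\vec s+\Delta\rho$,
where $\rho$ ranges over its prefixes. An \emph{instance} of the reachability
problem consists of a $2$-VASS, states $p,q$ and points $\vec s,\vec t\in\N^2$.
The question is whether there is a \emph{witness}: a path from $p$ to $q$ with
effect $\vec t-\vec s$ that, started at $\vec s$, visits only points of~$\N^2$.
The points of a factor of a witness are those it visits as part of that witness.

In a \emph{unit instance}, $\vec s=\vec t=\vec 0$ and every transition has
effect $(0,0)$, $(\pm1,0)$ or $(0,\pm1)$. Then $\norm{\Delta\sigma}\le|\sigma|$
for every path $\sigma$. \emph{Until Section~\ref{sec:home}, we fix a unit
instance with $n$ states that has a witness.} We order its transitions
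arbitrarily, and let $\pi$ be the lexicographically least among its shortest
witnesses.

\paragraph{Flat Paths.}
A path is \emph{$(K,S)$-flat} if it can be written as
\begin{equation}
\label{eq:form}
\alpha_0\,\beta_1^{k_1}\,\alpha_1\cdots\beta_j^{k_j}\,\alpha_j
\end{equation}
with cycles $\beta_i$ and exponents $k_i\ge1$, where $j\le K$ and
$|\alpha_0\beta_1\alpha_1\cdots\beta_j\alpha_j|\le S$.
Both parameters add up under concatenation.

\paragraph{Changing Exponents.}
Suppose $\pi$ is written in the form~\eqref{eq:form}, and $\vec g\in\Z^j$
satisfies $|g_i|\le k_i$ for all~$i$. We write $\pi[\vec g]$ for the path with
exponents $k_i+g_i$. To check that it is a witness, we use the following remark.
\begin{itemize}
\item[($*$)]
If the changes made within a factor $\tau$ have total effect zero in some
coordinate, then they do not alter that coordinate outside $\tau$.
They lower its minimum along $\tau$ by at most $\sum_i|g_i|\,|\beta_i|$,
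and not at all if each cycle concerned has effect zero in it.
\end{itemize}
Indeed, each point of the modified $\tau$ is a point of the original $\tau$ plus
a vector $\sum_i h_i\Delta\beta_i$ with $|h_i|\le|g_i|$.

\paragraph{Three Classical Facts.}
\begin{description}
\item[Cramer.]
A system of $m\le3$ homogeneous linear equations in $m+1$ unknowns, with integer
coefficients of absolute value at most $N\ge1$, has a nonzero integer solution
of norm at most~$6N^3$.
\item[Dirichlet.]
For all reals $\theta_1,\dots,\theta_j$ and every integer $Q\ge1$, there is an
integer $\ell$ with $1\le\ell\le Q^j$ such that each $\ell\theta_i$ is within
$1/Q$ of an integer. (Among the first $Q^j+1$ multiples of
$(\theta_1,\dots,\theta_j)$, two lie modulo $1$ in the same cube of side~$1/Q$.)
\item[Jordan.]
If $P_1,P_2,P_3,P_4$ lie in this cyclic order on the boundary of a rectangle,
where neighbours may coincide, then every polygonal curve in the rectangle from
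$P_1$ to $P_3$ meets every such curve from $P_2$ to~$P_4$.
\end{description}

\section{Steady}
\label{sec:steady}

We need three lemmas, which are independent of each other.

The first is the only place where the lexicographic order is used.
It says that the exponents in $\pi$ can be changed in two opposite ways only
if one of the cycles runs on periodically until the next begins.

\begin{lemma}
\label{l:rigid}
Suppose $\pi$ is written in the form~\eqref{eq:form}, and both $\pi[\vec g]$ and
$\pi[-\vec g]$ are witnesses for some $\vec g\ne\vec 0$.
Then $\alpha_i$ is a prefix of $\beta_i^\omega$ for some $1\le i<j$.
\end{lemma}

\begin{proof}
The lengths of the two witnesses have average $|\pi|$, so both equal $|\pi|$.
Hence $\vec g$ has at least two nonzero entries, and the first of them has an
index $i<j$.

Suppose $\alpha_i$ is not a prefix of $\beta_i^\omega$. Then $\alpha_i$ begins
with $we$ and $\beta_i^\omega$ begins with $we'$, for some word $w$ and
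transitions $e\ne e'$. Whenever $k<k'$, the word $\beta_i^k\alpha_i$ begins with
$\beta_i^kwe$, whereas $\beta_i^{k'}\alpha_i$ begins with $\beta_i^kwe'$.
The words $\pi[-\vec g]$, $\pi$ and $\pi[\vec g]$ agree before the $i$-th power,
so they are lexicographically ordered by their $i$-th exponents, increasingly if
$e<e'$ and decreasingly otherwise. Thus $\pi$ lies strictly between the other
two, contrary to its choice.
\end{proof}

The second lemma is purely geometric. However often a closed walk in the
quadrant bounces between the axes, it has a long loop that avoids first one axis
and then the other; see Figure~\ref{fig:loop}.

\begin{lemma}
\label{l:cross}
Suppose $\vec z_0,\dots,\vec z_T\in\N^2$, where $\vec z_i=(x_i,y_i)$,
consecutive points are equal or neighbours in the grid, and
$\vec z_0=\vec z_T=\vec 0$. Suppose $H=\max_i y_i$ is positive.
There are times $a\le s\le b$ such that
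\begin{itemize}
\item $\vec z_a=\vec z_b$ and $b-a\ge H$, and
\item one coordinate is positive at all times strictly between $a$ and $s$,
and the other at all times strictly between $s$ and~$b$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $f$ with $y_f=H$. Let $s$ be the last time before $f$, and $s'$ the first
time after $f$, at which $y=0$. The statement is invariant under reversing time,
so we may assume $x_{s'}\le x_s$. Let $r\le s$ be maximal with $x_r=0$.

The walk lies in a rectangle $[0,X]\times[0,H]$ that has $\vec z_r$ on its left
side, $\vec z_{s'}$ and $\vec z_s$ on its bottom side, and $\vec z_f$ on its top
side, in this cyclic order. So the parts of the walk during $[r,s]$ and during
$[f,s']$ meet. As they follow grid edges, they meet in a grid point:
$\vec z_a=\vec z_b$ with $r\le a\le s$ and $f\le b\le s'$.
Finally, $b-a\ge f-s\ge H$, and we have $x>0$ during $(r,s]$ and $y>0$
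during~$(s,s')$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.15,>=stealth]
\draw[->] (0,0) -- (5.2,0) node[right] {$x$};
\draw[->] (0,0) -- (0,3.5) node[above] {$y$};
\draw[dotted] (0,3) node[left] {$H$} -- (5,3);
\draw (0,1.6) -- (1.789,0.884);
\draw[->] (1.789,0.884) -- (1.2,0);
\draw[very thick,->] (1.789,0.884) -- (4,0);
\draw[very thick,->] (4,0) -- (3.2,3);
\draw[very thick,->] (3.2,3) -- (1.789,0.884);
\draw[dashed] (3.447,0.221) -- (2.847,2.471);
\node[left] at (0,1.6) {$\vec z_r$};
\node[below] at (4,0) {$\vec z_s$};
\node[above] at (3.2,3) {$\vec z_f$};
\node[below] at (1.2,0) {$\vec z_{s'}$};
\fill (1.789,0.884) circle (1.6pt);
\node[left] at (1.62,0.76) {$\vec z_a=\vec z_b$};
\end{tikzpicture}
\caption{Lemma~\ref{l:cross} finds the thick loop.
Lemma~\ref{l:shrink} shrinks it towards the crossing (dashed).}
\label{fig:loop}
\end{figure}

The third lemma shrinks a loop that is flat and almost closed. We delete nearly
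the same fraction of the copies of every cycle, so accurately that the
accumulated error is less than~$1$.

\begin{lemma}
\label{l:shrink}
Suppose $\sigma$ is a $(K,S)$-flat factor of $\pi$, where $S\ge1$ is an integer
and $\norm{\Delta\sigma}\le S$. Then $|\sigma|\le(5S)^{K+2}$.
\end{lemma}

\begin{proof}
Write $\sigma$ in the form~\eqref{eq:form}. Absorb into the $\alpha_i$ all
powers with exponent at most $2$, and the first and last copies in all other
powers. In the resulting expression, $\alpha_{i-1}$ ends with $\beta_i$,
$\alpha_i$ begins with $\beta_i$, and
$|\alpha_0\beta_1\cdots\beta_j\alpha_j|\le3S$. We may assume $j\ge1$.
Let $Q=5S$ and $k=\max_ik_i$. Since $|\sigma|\le3Sk$, it suffices to derive a
contradiction from $k>Q^{K+1}$.

Dirichlet's theorem, applied to the numbers $k_i/k$, gives integers
$1\le\ell\le Q^K$ and $g_1,\dots,g_j$ with
\[
|g_i-\varepsilon k_i|\le 1/Q,\qquad\text{where }\varepsilon=\ell/k<1/Q.
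\]
Being integers, the $g_i$ satisfy $0\le g_i\le k_i$, and $g_i=\ell>0$ when
$k_i=k$. Delete $g_i$ copies of each $\beta_i$. We show that this turns $\pi$
into a shorter witness.

Let $\vec z_0$ be the first point of $\sigma$. A point $\vec z$ of $\alpha_h$
moves to $\vec z-\vec d_h$, where $\vec d_h=\sum_{i\le h}g_i\Delta\beta_i$.
We have $\vec z-\vec z_0=\sum_{i\le h}k_i\Delta\beta_i+\vec u$ with
$\norm{\vec u}\le\sum_i|\alpha_i|$, and therefore
\begin{equation}
\label{eq:error}
\norm{\vec d_h-\varepsilon(\vec z-\vec z_0)}
=\Bigl\lVert\sum_{i\le h}(g_i-\varepsilon k_i)\Delta\beta_i
-\varepsilon\vec u\Bigr\rVert
\le\frac{3S}{Q}=\frac35.
\end{equation}
At the last point of $\sigma$, this gives
$\norm{\vec d_j}\le\frac35+\varepsilon S<1$. So $\vec d_j=\vec 0$, and the
effect of $\sigma$ is unchanged.

In general, \eqref{eq:error} says that the integer point $\vec z-\vec d_h$ is
within $\frac35$ of the nonnegative point
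$(1-\varepsilon)\vec z+\varepsilon\vec z_0$, so it is nonnegative itself.
Thus every $\alpha_h$ stays in $\N^2$. So do the remaining copies of each
$\beta_i$, because their points lie on segments between corresponding points of
the copy that ends $\alpha_{i-1}$ and the copy that begins~$\alpha_i$.
\end{proof}

\section{Off We Go!}
\label{sec:go}

To connect Lemma~\ref{l:cross} with Lemma~\ref{l:shrink}, we must show that
$\pi$ is flat while it keeps away from one axis. That takes two theorems,
and a third draws the conclusion.

We first handle factors in which short cycles can be added and deleted freely.
The statement covers both the interior of the quadrant and the strips along
the axes.

\begin{theorem}
\label{th:two}
Suppose $\sigma$ is a factor of $\pi$ and $N\ge1$ is an integer. Call a cycle
\emph{free} if it has length at most $N$, and has effect zero in every
coordinate that is below $24N^4$ at some point of $\sigma$.
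If every factor of $\sigma$ of length $N$ has a free cycle as a factor, then
$\sigma$ is $(2,200N^6)$-flat, with cycles of length at most~$N$.
\end{theorem}

\begin{proof}
Let $R=6N^3$ and $W=9N^3(R+1)\le63N^6$. Suppose we change the exponents of up to
three free cycles in $\sigma$, by at most $R$ each and with total effect zero.
Since $3RN\le24N^4$, the result is a witness by~($*$).

We claim that every factor of $\sigma$ of length $W$ contains $\beta^R$ for some
free cycle $\beta$. Cut it into $9N^2(R+1)$ pieces of length $N$, and pick a
free cycle in each. There are at most $(2N+1)^2\le9N^2$ possible effects, so
some $R+1$ of these cycles have the same effect. Let $\beta$ be the first of
them, $\beta'$ the last, and $\alpha$ the factor between the two, so that
$|\alpha|\ge(R-1)N$. Replacing $\beta\alpha\beta'$ by either $\beta\beta\alpha$
or $\alpha\beta'\beta'$ gives a witness. By Lemma~\ref{l:rigid}, $\alpha$ is a
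prefix of $\beta^\omega$, and so $\beta\alpha$ begins with~$\beta^R$.

Now read $\sigma$ from left to right in rounds, for as long as at least $W$
transitions remain. In each round, find a power $\beta^R$ of a free cycle within
the next $W$ transitions. From its beginning, read up to and including the first
transition that deviates from $\beta^\omega$, or to the end of $\sigma$ if there
is none. The round thus reads a factor $\alpha\beta^k\alpha'$ with
$|\alpha|\le W$, $k\ge R$ and $|\alpha'|\le N$. If another round follows, then
$\alpha'$ is not a prefix of~$\beta^\omega$.

Suppose there are at least three rounds, the first three having cycles
$\beta_1,\beta_2,\beta_3$. By Cramer's rule,
$\sum_ig_i\Delta\beta_i=\vec 0$ for some nonzero $\vec g\in\Z^3$ of norm at most
$R$. Both $\pi[\vec g]$ and $\pi[-\vec g]$ are then witnesses, contradicting
Lemma~\ref{l:rigid}. So $\sigma$ consists of at most two rounds and fewer than
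$W$ further transitions, and $3W+4N\le200N^6$.
\end{proof}

A factor that keeps away from one axis may still alternate between the interior
and the strip along the other axis. The next proof shows that it makes at most
one large round trip from that strip. Let
\[
D=24n^4,\qquad L=240n^6,\qquad M=1000(nL)^6.
\]

\begin{theorem}
\label{th:ten}
Suppose one coordinate is at least $M$ at all points of a factor $\sigma$
of $\pi$. Then $\sigma$ is $(10,M)$-flat.
\end{theorem}

\begin{proof}
By symmetry, assume $y\ge M$ along $\sigma$. Theorem~\ref{th:two} applies to two
kinds of factors of~$\sigma$:
\begin{itemize}
\item
A factor is \emph{far} if $x\ge D$ throughout. Take $N=n$: within any $n$
consecutive transitions a state repeats, and the resulting cycle is free.
\item
A factor is \emph{close} if $x<L$ throughout. Take $N=nL$: within any $nL$
consecutive transitions a state repeats with the same value of $x$, and the
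resulting cycle is free because $M\ge24N^4$.
\end{itemize}
In particular, factors of both kinds are $(2,M/5)$-flat.

A \emph{hill} is a factor of $\sigma$ that begins and ends with $x=D$, has $x>D$
in between, and reaches $x=L$. Distinct hills do not overlap.
Split a hill at a point with $x=L$. The first part is far, so it is
$(2,200n^6)$-flat with cycles of length at most $n$. Its horizontal effect is
$L-D\ge216n^6$, of which one of its powers must contribute at least $8n^6$.
The cycle of that power has positive horizontal effect, and its exponent is at
least $8n^5\ge R+n$, where $R=6n^3$. In the same way, the second part contains
the $(R+n)$-th power of a cycle with negative horizontal effect and length at
most~$n$.

Suppose $\sigma$ has two hills. They supply four cycles, whose horizontal
effects alternate in sign, and an expression
\[
\pi=\alpha_0\,\beta_1^R\,\alpha_1\,\beta_2^R\,\alpha_2\,
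\beta_3^R\,\alpha_3\,\beta_4^R\,\alpha_4
\]
in which each $\alpha_{i-1}$ ends with $\beta_i^n$. For $1\le i\le3$, the word
$\alpha_i$ is not a prefix of $\beta_i^\omega$. Indeed, it contains
$\beta_{i+1}^{|\beta_i|}$, whereas every factor of $\beta_i^\omega$ of that
length has horizontal effect $|\beta_{i+1}|\,\Delta_x\beta_i$, which has the
opposite sign.

By Cramer's rule, some nonzero $\vec g\in\Z^4$ of norm at most $R$ satisfies
\[
g_1\Delta_x\beta_1+g_2\Delta_x\beta_2=0,\qquad
g_3\Delta_x\beta_3+g_4\Delta_x\beta_4=0,\qquad
\sum_{i=1}^4g_i\Delta_y\beta_i=0.
\]
Apply ($*$) to each hill for $x$, and to $\sigma$ for $y$. Since $4Rn=D\le M$,
both $\pi[\vec g]$ and $\pi[-\vec g]$ are witnesses, contradicting
Lemma~\ref{l:rigid}. So $\sigma$ has at most one hill.

If $\sigma$ has no point with $x\le D$, then it is far. Otherwise, cut it at the
first and the last such point. Each outer part is empty or far. In the middle
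part, every point with $x\ge L$ lies on a hill, so that part is either close or
a hill between two close factors. Hills are far, so $\sigma$ is a concatenation
of at most five $(2,M/5)$-flat paths.
\end{proof}

It remains to collapse the strips of width $M$ onto the axes, find a loop,
and shrink it.

\begin{theorem}
\label{th:unit}
All points of $\pi$ have norm at most $B=M+(10M)^{22}$,
and $|\pi|<n(B+1)^2$.
\end{theorem}

\begin{proof}
By symmetry, it suffices for the first claim to bound the largest value $Y$ of
$y$ along $\pi$, and we may assume $Y>M$. Apply Lemma~\ref{l:cross} to the
images of the points of $\pi$ under
\[
(x,y)\mapsto\bigl(\max(x-M,0),\ \max(y-M,0)\bigr).
\]
The times $a\le s\le b$ delimit a factor $\sigma=\sigma_1\sigma_2$ of $\pi$ with
$|\sigma|\ge Y-M$. Its endpoints have the same image, so
$\norm{\Delta\sigma}\le M$.

In each $\sigma_i$, one coordinate exceeds $M$ at all inner points. Hence either
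$|\sigma_i|\le1$, or that coordinate is at least $M$ throughout and
Theorem~\ref{th:ten} applies. So $\sigma$ is $(20,2M)$-flat, and
Lemma~\ref{l:shrink} gives $Y-M\le|\sigma|\le(10M)^{22}$.

The second claim follows because a shortest witness never visits the same point
twice in the same state.
\end{proof}

\section{Home Straight: Arbitrary $2$-VASS}
\label{sec:home}

Subdividing transitions now yields the main theorem of~\cite{ELT16}.

\begin{theorem}
\label{th:main}
Suppose an instance of $2$-VASS reachability has $n$ states, and its transition
effects, source and target have norm at most $A\ge1$. If it has a witness,
then it has one of length polynomial in $n$ and~$A$.
\end{theorem}

\begin{proof}
Let the instance ask for a witness from $\vec s$ in state $p$ to $\vec t$ in
state $q$. Add fresh states $p'$ and $q'$ with transitions $(p',\vec s,p)$ and
$(q,-\vec t,q')$, and ask instead for a witness from $\vec 0$ in $p'$ to
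$\vec 0$ in $q'$. There are now at most $n^2(2A+1)^2+2$ transitions.

Replace each transition of nonzero effect $(u,v)$ by a chain, through fresh
states, of $|u|$ horizontal and then $|v|$ vertical unit steps with the same
total effect. Both coordinates are monotone along a chain, so it stays in $\N^2$
exactly when its endpoints do. The result is therefore a unit instance with
$O(n^2A^3)$ states, whose witnesses correspond to those of the given instance
and are at least as long. Apply Theorem~\ref{th:unit}.
\end{proof}

For unary input, the length of such a witness and all its points are
polynomially bounded. A nondeterministic machine can thus guess it one
transition at a time, keeping the current state, the current point and a step
count in logarithmic space. (For binary input, the same machine runs in
polynomial space.) Conversely, reachability in directed graphs is the special
case in which all vectors are zero.

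\begin{corollary}
Under unary encoding, $2$-VASS reachability is \NL-complete.
\end{corollary}

\section{Conclusion}

Lemmas~\ref{l:rigid} and~\ref{l:shrink} hold in every dimension, with the same
proofs. Theorem~\ref{th:main} does not: already flat unary $3$-VASS can require
exponentially long witnesses~\cite{CLLLM20}. Lemma~\ref{l:cross} isolates one
thing that is special about the plane, namely that a walk cannot bounce outwards
between the axes and then return without crossing itself.

For unit instances, our bound on the length is $O(n^{1849})$. We have made no
attempt to lower it, and much of the exponent comes from approximating twenty
numbers at once. What is the true degree, and can a proof of this length come
close to it?

\begin{thebibliography}{99}

\bibitem{BEF21}
M.~Blondin, M.~Englert, A.~Finkel, S.~G\"oller, C.~Haase, R.~Lazi\'c,
P.~McKenzie and P.~Totzke.
The reachability problem for two-dimensional vector addition systems with states.
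\emph{J.~ACM}, 68(5), 2021.

\bibitem{BFGHM15}
M.~Blondin, A.~Finkel, S.~G\"oller, C.~Haase and P.~McKenzie.
Reachability in two-dimensional vector addition systems with states is
PSPACE-complete. In \emph{LICS}, 2015. arXiv:1412.4259.

\bibitem{CFF26}
W.~Chen, B.~Fu, Y.~Fu, H.~Long, C.~Xue, Q.~Yang and Y.~Zheng.
Reachability in 3-VASS is PSPACE-complete. arXiv:2612.16994, 2026.

\bibitem{CCM24}
D.~Chistikov, W.~Czerwi\'nski, F.~Mazowiecki, \L.~Orlikowski,
H.~Sinclair-Banks and K.~W\c{e}grzycki.
The tractability border of reachability in simple vector addition systems with
states. In \emph{FOCS}, 2024. arXiv:2412.16612.

\bibitem{CJLO25}
W.~Czerwi\'nski, I.~Jecker, S.~Lasota and \L.~Orlikowski.
Reachability in 3-VASS is elementary. In \emph{ICALP}, 2025. arXiv:2502.13916.

\bibitem{CLLLM20}
W.~Czerwi\'nski, S.~Lasota, R.~Lazi\'c, J.~Leroux and F.~Mazowiecki.
Reachability in fixed dimension vector addition systems with states.
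In \emph{CONCUR}, 2020. arXiv:2001.04327.

\bibitem{CLLP19}
W.~Czerwi\'nski, S.~Lasota, C.~L\"oding and R.~Pi\'orkowski.
New pumping technique for 2-dimensional VASS.
In \emph{MFCS}, 2019. arXiv:1906.10494.

\bibitem{ELT16}
M.~Englert, R.~Lazi\'c and P.~Totzke.
Reachability in two-dimensional unary vector addition systems with states is
NL-complete. In \emph{LICS}, 2016. arXiv:1602.00477.

\bibitem{FT87}
A.~Frank and \'E.~Tardos.
An application of simultaneous Diophantine approximation in combinatorial
optimization. \emph{Combinatorica}, 7(1):49--65, 1987.

\bibitem{LS04}
J.~Leroux and G.~Sutre.
On flatness for 2-dimensional vector addition systems with states.
In \emph{CONCUR}, 2004.

\bibitem{MPSS23}
P.~Mathew, V.~Penelle, P.~Saivasan and A.~V.~Sreejith.
Weighted one-deterministic-counter automata. arXiv:2301.13456, 2023.

\bibitem{VP75}
L.~G.~Valiant and M.~S.~Paterson.
Deterministic one-counter automata.
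\emph{J.~Comput.\ Syst.\ Sci.}, 10(3):340--350, 1975.

\bibitem{WT26}
X.~Wang and H.~Tan.
Reachability in binary 3-VASS: singly exponential witnesses and
PSPACE-completeness. arXiv:2612.10793, 2026.

\end{thebibliography}

\end{document}
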